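\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CS}{\mathcal S}
\newcommand{\CI}{\mathcal I}
\newcommand{\CE}{\mathcal E}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gs}{g_{\mathrm{ss}}}
\newcommand{\gu}{g_{\mathrm{un}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Conjugacy Classes in the Totally Nonnegative Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
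We determine how an arbitrary conjugacy class of a split reductive group $G$ meets an arbitrary cell of Lusztig's monoid $G_{\ge0}$. We decide when the intersection is nonempty, list its connected components, and show that each component is a cell. We also prove a Jordan decomposition for $G_{\ge0}$, and show that the symmetric totally nonnegative elements with a given regular spectrum form a regular CW complex homeomorphic to a closed ball.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Gantmacher and Krein \cite{GK} showed that a matrix whose minors are all positive has distinct positive eigenvalues. Lusztig \cite{Lu94} attached a totally nonnegative monoid $G_{\ge0}$ to every split reductive group $G$, and extended their theorem to this setting. He also decomposed the monoid into cells $G_{u,v,>0}$, indexed by pairs of Weyl group elements. These cells are parametrized by products of Chevalley generators, and the parameters give little direct information about conjugacy.

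He and Lusztig \cite{HL} took up the problem of how a conjugacy class meets the cells of $G_{\ge0}$. Following \cite[\S9]{Lu19}, they also proposed a Jordan decomposition for $G_{\ge0}$, which they proved in special cases. The difficulty is that the semisimple and unipotent parts of an element of $G_{\ge0}$ need not lie in $G_{\ge0}$.

\subsection{} In this paper we solve the intersection problem for all classes and all cells, in every type, and we prove a Jordan decomposition for every element of $G_{\ge0}$.

Fix $u,v\in W$. Let $I^-$ and $I^+$ be their supports, and put
\[
J=I^-\cap I^+,\qquad T_{J,>1}=\{t\in T_{>0}\mid \alpha_j(t)>1\text{ for all }j\in J\}.
\]
For $t\in T_{J,>1}$, let $\Phi_t$ be the set of roots with $\alpha(t)=1$, and let $\Delta_t$ be the base of $\Phi_t$ consisting of positive roots. Let $\Delta_t^\pm$ be the set of roots in $\Delta_t$ supported on $I^\pm$. These two sets are disjoint, because no root of $\Phi_t$ is supported on $J$. We denote by $C_{u,v}(t)$ the conjugacy class of
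\begin{equation}\label{eq:class}
t\,\exp\Big(\sum_{\beta\in\Delta_t^-}e_{-\beta}+\sum_{\beta\in\Delta_t^+}e_\beta\Big).
\end{equation}
Here $e_{\pm\beta}$ are nonzero root vectors, whose choice does not affect the class.

\subsection{} Our starting point is an idea from Bao's work on symmetric spaces \cite[\S3.4]{Bao}. He rewrites a positive product of Chevalley generators in the opposite order, one rank-one exchange at a time. Each exchange produces a torus factor $\alpha_i^\vee(1+ab)$ with $ab>0$, and all these factors move an extremal matrix coefficient in the same direction. Bao uses this once, to bound a regular function from below and so keep a closure inside an open chart.

We use it infinitely often. Swapping the two triangular factors of an element of $G_{u,v,>0}$ is a conjugation, and it preserves the cell. By Bao's observation a matrix coefficient increases at each swap. This coefficient is bounded along the orbit, so the logarithms of all the factors $1+ab$ ever produced have a finite sum. That sum controls every coordinate on the cell. The asymptotics of the orbit then give new global coordinates, one of which is the spectrum.

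\subsection{} We write $g=\gs\gu$ for the Jordan decomposition in $G$, and $g\mapsto g^\top$ for the transpose attached to the pinning.

\begin{thmintro}[Theorem~\ref{thm:main}]
\begin{enumerate}
\item There is a canonical real analytic isomorphism
\[
G_{u,v,>0}\xrightarrow{\ \sim\ }U^-_{u,>0}\times T_{J,>1}\times U^+_{v,>0}
\]
whose middle component $\spec(g)$ is conjugate to $\gs$.
\item Every $g\in G_{u,v,>0}$ lies in the class $C_{u,v}(\spec(g))$.
\item Let $C$ be any conjugacy class. The connected components of $C\cap G_{u,v,>0}$ are indexed by the finitely many $t\in T_{J,>1}$ with $C_{u,v}(t)=C$. Each is isomorphic to $\R^{\ell(u)+\ell(v)}$.
\item Let $g\in G_{\ge0}$. The totally nonnegative flag variety of $G$ induces a positive structure on the centralizer of $\gs$, and $\gs$ and $\gu$ are totally nonnegative for this structure.
\item The elements $g=g^\top$ of $G_{\ge0}$ that are conjugate to a given regular element of $T_{>0}$ form a regular CW complex homeomorphic to a closed ball of dimension $\ell(w_0)$.
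\end{enumerate}
\end{thmintro}

For example, the symmetric totally nonnegative $n\times n$ matrices with given distinct positive eigenvalues form a closed ball of dimension $n(n-1)/2$.

\subsection{} Several special cases are known, and we claim no novelty for them. Barrett and Johnson \cite{BJ} determined the possible spectra of totally positive matrices. Positivity of the eigenvalues on $G_{\ge0}$ is due to Lusztig \cite{Lu94,Lu19}. The consequences of (2) for regular and for unipotent elements overlap with \cite{HL}. For Coxeter cells in $GL_n$, the inverse spectral problem is treated in \cite{Mo,GSV}. For the top cell, (1) is closely related to cutting an annulus along its core in the theory of Fock and Goncharov \cite{FG}. To our knowledge, (1)--(3) are new for general cells.

Part (4) gives a Jordan decomposition of the kind proposed in \cite{Lu19,HL}, with no restriction on $g$. We formulate it in our own terms in \S\ref{sec:statement}, and we do not compare it clause by clause with the conjecture in \cite{HL}.

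For Jacobi matrices, the subcomplex in (5) is the permutohedron of Tomei \cite{To} and Bloch--Flaschka--Ratiu \cite{BFR}. Our set differs from the totally nonnegative adjoint orbits of Bloch and Karp \cite{BK}, where positivity is imposed on the eigenflag and not on the matrix.

The iteration we use is Rutishauser's LR algorithm \cite{Ru}. It was studied on double Bruhat cells, as factorization dynamics, in \cite{HKKR}; see also \cite{Gl}. Taking asymptotic data as coordinates follows Moser's treatment of the Toda lattice \cite{Mo}. The reflections in \S\ref{sec:tri} are those of Berenstein and Kazhdan \cite{BeKa}. The passage from manifolds to balls in (5) follows \cite{GKL,BH}.

\subsection{} Section 2 collects the results we quote. In \S3.1 we define the iteration and state the main theorem precisely. The rank-one calculations are in \S3.2. In \S3.3 we use the monotone matrix coefficient to prove convergence, and in \S3.4 we construct the new coordinates. Triangular forms are treated in \S3.5. The proof of the main theorem is completed in \S3.6.

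\section{Preliminaries}

\subsection{Pinnings}
Let $G$ be a connected complex reductive group, split over $\R$, with a pinning $(T,B^\pm,x_i,y_i;\ i\in I)$. Let $U^\pm$ be the unipotent radical of $B^\pm$, let $\Phi$ be the root system, and let $W$ be the Weyl group, with longest element $w_0$. We denote by $\rho$ the half-sum of the positive roots. The support $\supp(w)\subset I$ is the set of letters in a reduced word of $w$. We write ${}^hg=hgh^{-1}$.

For $K\subset I$ we have the root subsystem $\Phi_K$, the Levi subgroup $L_K$ and the parabolic subgroups $P_K^\pm\supset B^\pm$. Let $W^K$ be the set of minimal representatives of $W/W_K$. The unipotent radical of a parabolic subgroup $P$ is denoted by $U_P$.

Let $T_{>0}$ be the identity component of $T(\R)$, with Lie algebra $\ft$. We regard roots both as characters of $T$ and as linear forms on $\ft$. The automorphism $\omega$ and the anti-automorphism $\top$ both exchange $x_i(a)$ and $y_i(a)$. On the torus, $\omega(t)=t^{-1}$ and $t^\top=t$.

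We have ${}^tx_i(a)=x_i(\alpha_i(t)a)$ and ${}^ty_i(a)=y_i(\alpha_i(t)^{-1}a)$. The elements $x_j(b)$ and $y_i(a)$ commute if $i\ne j$, and
\begin{equation}\label{eq:rankone}
x_i(b)\,y_i(a)=y_i\Big(\frac a{1+ab}\Big)\,\alpha_i^\vee(1+ab)\,x_i\Big(\frac b{1+ab}\Big).
\end{equation}

\subsection{The totally nonnegative monoid}\label{sec:monoid}
For a reduced word $(i_1,\dots,i_p)$ of $w$, let
\[
U^-_{w,>0}=\{y_{i_1}(a_1)\cdots y_{i_p}(a_p)\mid a_k>0\},\qquad U^+_{w,>0}=\omega(U^-_{w,>0}).
\]
These sets do not depend on the word. Put $U^\pm_{\ge0}=\bigsqcup_wU^\pm_{w,>0}$ and $G_{u,v,>0}=U^-_{u,>0}T_{>0}U^+_{v,>0}$. The following facts are in \cite[\S\S2, 4]{Lu94} and \cite{FZ}.

{\it (a) The set $G_{u,v,>0}$ is a real analytic submanifold of $G(\R)$. Multiplication gives analytic isomorphisms onto it from $U^-_{u,>0}\times T_{>0}\times U^+_{v,>0}$ and from $U^+_{v,>0}\times T_{>0}\times U^-_{u,>0}$. The parameters of a reduced word are global analytic coordinates on $U^\pm_{w,>0}$.}

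{\it (b) The monoid $G_{\ge0}=\bigsqcup_{u,v}G_{u,v,>0}$ is the closure of $G_{w_0,w_0,>0}$ in $G$. The closure of $U^-_{w,>0}$ is $\bigsqcup_{w'\le w}U^-_{w',>0}$.}

{\it (c) Any product of elements $y_i(a)$ with $a>0$ lies in some $U^-_{w,>0}$, and $\supp(w)$ is the set of indices that occur in the product.}

\subsection{The totally nonnegative flag variety}\label{sec:flag}
Let $\CB$ be the variety of Borel subgroups, and let $\CB_{\ge0}$ be the closure of $\{{}^yB^+\mid y\in U^-_{\ge0}\}$. It is compact, and it is stable under $G_{\ge0}$ and under $\omega$ \cite[\S8]{Lu94}. Let $\mathring\CB_w$ be the $B^+$-orbit of ${}^{\dot w}B^+$, and let $\mathring\CB^w$ be its $B^-$-orbit. For $r\le w$, put $\CB_{r,w,>0}=\CB_{\ge0}\cap\mathring\CB^r\cap\mathring\CB_w$.

Fix a reduced word $\mathbf w=(i_1,\dots,i_p)$ of $w$. A subexpression $(r_1,\dots,r_p)$, with $r_k\in\{1,s_{i_k}\}$, is \emph{positive} if $r_1\cdots r_{k-1}<r_1\cdots r_{k-1}s_{i_k}$ for all $k$. Each $r\le w$ is the product of a unique positive subexpression. Let $G^{>0}_{r,\mathbf w}$ be the set of products whose $k$-th factor is $\dot s_{i_k}=x_{i_k}(-1)y_{i_k}(1)x_{i_k}(-1)$ if $r_k\neq1$, and lies in $y_{i_k}(\R_{>0})$ if $r_k=1$. Marsh and Rietsch \cite[Theorem~11.3]{MR} prove the following.

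{\it (a) We have $G^{>0}_{r,\mathbf w}\subset U^-\dot r\cap B^+\dot wB^+$, and $\gamma\mapsto{}^\gamma B^+$ is a bijection $G^{>0}_{r,\mathbf w}\to\CB_{r,w,>0}$.}

The case $r=e$, together with $\omega$, gives the next statement.

{\it (b) For $y\in U^-$ we have ${}^yB^+\in\CB_{\ge0}$ if and only if $y\in U^-_{\ge0}$. For $x\in U^+$ we have ${}^xB^-\in\CB_{\ge0}$ if and only if $x\in U^+_{\ge0}$.}

We also need \cite[Theorems A, B and D]{BH}, for ordinary total positivity.

{\it (c) For $r\in W$ there is an isomorphism $c_r$, defined over $\R$, from the open set $\dot r\cdot\mathring\CB^e$ onto $\mathring\CB_r\times\mathring\CB^r$. It sends $B\in\mathring\CB_r$ to $(B,{}^{\dot r}B^+)$. For $r\le w$ its domain contains $\CB_{e,w,>0}$, which it maps onto $\CB_{e,r,>0}\times\CB_{r,w,>0}$.}

{\it (d) The closure of $\CB_{r,w,>0}$ is $\bigsqcup_{r\le r'\le w'\le w}\CB_{r',w',>0}$. It is a closed ball with interior $\CB_{r,w,>0}$.}

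Finally, we record a topological fact.

{\it (e) A compact topological manifold $X$ with boundary, whose interior is homeomorphic to $\R^d$, is a closed ball.}

Indeed, open collars of $\partial X$ and complements of large balls give two cofinal systems of neighborhoods of infinity in the interior. Hence $\partial X$ is homotopy equivalent to $S^{d-1}$. It is a sphere by the Poincar\'e conjecture, and then $X$ is a ball by \cite[Theorem~2.2]{BH}.

\subsection{Centralizers}\label{sec:cent}
For $t\in T_{>0}$, the centralizer $Z_G(t)$ is a Levi subgroup with root system $\Phi_t$. Suppose that $\gs$ is conjugate to an element of $T_{>0}$. Put $H_g=Z_G(\gs)$. Let $P_g$ be the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\Ad(\gs)$ with eigenvalues $\ge1$. Then $P_g=H_gU_g$, where $U_g=U_{P_g}$.

For a parabolic subgroup $P$ and a Borel subgroup $B$, the group $\pr_P(B)=(B\cap P)U_P$ is a Borel subgroup contained in $P$. We write
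\[
B[g]=\pr_{P_g}(B)\cap H_g.
\]
This is a Borel subgroup of $H_g$, namely the image of $B\cap P_g$ in $P_g/U_g\cong H_g$. All these constructions commute with automorphisms of $G$. We use three standard facts; see \cite{St} for the first two.

{\it (a) A semisimple element in the closure of the class of $g$ is conjugate to $\gs$.}

{\it (b) An element of $U^+$ is regular if and only if its simple root coordinates are all nonzero. Such an element lies in a unique Borel subgroup. Two regular elements of $U^+$ with the same simple root coordinates are conjugate under $U^+$.}

{\it (c) If $l\in L_K$ has no eigenvalue $1$ on $\Lie U_{P_K^+}$, then every element of $lU_{P_K^+}$ is conjugate to $l$ under $U_{P_K^+}$.}

\section{Conjugacy classes and total positivity}

\subsection{The iteration and the main theorem}\label{sec:statement}
We keep the notation $u,v,I^\pm,J$ of the introduction. Write $g\in G_{u,v,>0}$ as $g=ytx$, with $y\in U^-_{u,>0}$, $t\in T_{>0}$ and $x\in U^+_{v,>0}$. Define
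\[
R(g)=t^{1/2}\,x\,y\,t^{1/2}=(yt^{1/2})^{-1}\,g\,(yt^{1/2}).
\]
By \S\ref{sec:monoid}(a), $R$ is an analytic automorphism of $G_{u,v,>0}$. We write
\[
g_n=R^n(g)=y^{(n)}\,t_n\,x^{(n)}\qquad(n\ge0).
\]

Let $\CS_{\ge0}=\{g\in G_{\ge0}\mid g^\top=g\}$. By uniqueness of the Gauss decomposition, $(y,t)\mapsto yty^\top$ is a homeomorphism $U^-_{\ge0}\times T_{>0}\to\CS_{\ge0}$. Thus $\CS_{\ge0}$ is the totally nonnegative symmetric space of \cite{Bao} for the split involution, embedded in $G$. Let $\CS_u\subset G_{u,u^{-1},>0}$ be the image of $U^-_{u,>0}\times T_{>0}$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For $g\in G_{u,v,>0}$, the limit
\[
\Omega(g)=\lim_{n\to\infty}\big(t_n^{-n/2}y^{(n)}t_n^{n/2},\ t_n,\ t_n^{n/2}x^{(n)}t_n^{-n/2}\big)
\]
exists. The map $\Omega:G_{u,v,>0}\to U^-_{u,>0}\times T_{J,>1}\times U^+_{v,>0}$ is a real analytic isomorphism. The element $\spec(g)=\lim t_n$ is conjugate to $\gs$.
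\item We have $g\in C_{u,v}(\spec(g))$ for all $g\in G_{u,v,>0}$.
\item For every conjugacy class $C$ of $G$,
\[
C\cap G_{u,v,>0}=\bigsqcup_{t\in T_{J,>1},\ C_{u,v}(t)=C}\spec^{-1}(t).
\]
The union is finite. Its terms are the connected components, and each is analytically isomorphic to $\R^{\ell(u)+\ell(v)}$.
\item Let $g\in G_{\ge0}$. There is a pinning of $H_g$ over $\R$, with Borel subgroups $B^+[g]$ and $B^-[g]$, that has the following properties.
\begin{enumerate}
\item[(i)] A Borel subgroup $B'$ of $H_g$ is totally nonnegative for this pinning if and only if $B'U_g\in\CB_{\ge0}$.
\item[(ii)] Both $\gs$ and $\gu$ lie in the totally nonnegative monoid of $H_g$.
\end{enumerate}
\item Let $\lambda\in T_{I,>1}$, and let $\CI_\lambda$ be the set of elements of $\CS_{\ge0}$ conjugate to $\lambda$. The sets
\[
\CI_{u,t}=\{g\in\CS_u\mid\spec(g)=t\},\qquad u\in W,\quad t\in W\lambda\cap T_{\supp(u),>1},
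\]
are the cells of a regular CW structure on $\CI_\lambda$, and $\dim\CI_{u,t}=\ell(u)$. The closure of $\CI_{u,t}$ is the union of the cells $\CI_{u',t'}$ with $u'\le u$ and $t'\in W_{\supp(u)}t$. In particular, $\CI_\lambda=\overline{\CI_{w_0,\lambda}}$ is a closed ball.
\end{enumerate}
\end{thm}

\begin{example}
Let $G=GL_3$. The complex $\CI_\lambda$ has six vertices, six edges, two hexagons and one $3$-cell. The vertices are the diagonal matrices. The hexagons, for $u=s_1s_2$ and $u=s_2s_1$, consist of the tridiagonal matrices and of the matrices with tridiagonal inverse.
\end{example}

\subsection{Rank-one calculations}
Fix reduced words $(i_1,\dots,i_p)$ of $u$ and $(j_1,\dots,j_q)$ of $v$. Write
\[
y(a)=y_{i_1}(a_1)\cdots y_{i_p}(a_p),\qquad x(b)=x_{j_1}(b_1)\cdots x_{j_q}(b_q).
\]
Let $E$ be the set of pairs $e=(k,l)$ with $i_k=j_l$. For such a pair put $i(e)=i_k$ and $\mu_e=a_kb_l$. The indices $i(e)$ are exactly the elements of $J$.

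\begin{lem}\label{lem:exchange}
For positive $a$ and $b$ we have
\[
x(b)\,y(a)=y(a')\,h\,x(b'),\qquad h=\prod_{e\in E}\alpha^\vee_{i(e)}(1+z_e),\quad z_e>0,
\]
and the following statements hold.
\begin{enumerate}
\item Each of $a'_k/a_k$, $b'_l/b_l$ and $z_e/\mu_e$ is a Laurent monomial in the numbers $1+z_f$, $f\in E$. The exponents depend only on the two words.
\item Each $z_e$ is a rational function of $\mu=(\mu_f)_{f\in E}$, regular at $\mu=0$ and vanishing there.
\end{enumerate}
\end{lem}

\begin{proof}
Move the $x$-factors to the right of the $y$-factors by $pq$ adjacent swaps, in a fixed order. Each pair $(k,l)$ is swapped once. If $(k,l)\notin E$, the two factors commute.

If $e=(k,l)\in E$, let $z_e$ be the product of the current parameters of the two factors, and apply \eqref{eq:rankone}. Then push $\alpha_{i(e)}^\vee(1+z_e)$ to the right end of the product. This multiplies every parameter by an integer power of $1+z_e$. After the last swap, move the accumulated torus element $h$ to the left of the $x$-factors. This proves (1).

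The procedure shows that $z_e/\mu_e$ involves only the $z_f$ from earlier swaps. So (2) follows by induction.
\end{proof}

We identify $G_{u,v,>0}$ with $\CE=\R^{p+q}\times\ft$ by sending $y(a)\,t\,x(b)$ to $(\xi,\tau)$, where $\xi=(\log a,\log b)$ and $\tau=\log t$. Define a linear map $A:\ft\to\R^{p+q}$ by
\[
A\tau=\tfrac12\big(\alpha_{i_1}(\tau),\dots,\alpha_{i_p}(\tau),\alpha_{j_1}(\tau),\dots,\alpha_{j_q}(\tau)\big).
\]
By Lemma~\ref{lem:exchange}, $R(g)={}^{t^{1/2}}y(a')\cdot th\cdot{}^{t^{-1/2}}x(b')$. In coordinates this reads
\begin{equation}\label{eq:R}
R(\xi,\tau)=\big(\xi-A\tau+\phi(\mu),\ \tau+\psi(\mu)\big),
\end{equation}
where, for certain constant vectors $\phi_e\in\R^{p+q}$,
\[
\phi(\mu)=\sum_{e\in E}\log(1+z_e)\,\phi_e,\qquad \psi(\mu)=\sum_{e\in E}\log(1+z_e)\,\alpha_{i(e)}^\vee.
\]
Both $\phi$ and $\psi$ extend holomorphically near $\mu=0$ and vanish at $0$.

Put $\varepsilon=\sum_e\log(1+z_e)\ge0$. Since $\rho(\alpha_i^\vee)=1$ for all $i$, there is a constant $c_0$, depending only on the words, such that
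\begin{equation}\label{eq:control}
\rho(\psi(\mu))=\varepsilon,\qquad \|\phi(\mu)\|,\ \|\psi(\mu)\|,\ |\log(z_e/\mu_e)|\le c_0\,\varepsilon.
\end{equation}

\subsection{The monotone function}
Let $\xi_n,\tau_n,\mu(n),z_e(n),\varepsilon_n$ be the quantities attached to $g_n$. For $i\in I$, put $\sigma_i(n)=\sum_{s<n}\alpha_i(\tau_s)$.

\begin{prop}\label{prop:conv}
The sequence $t_n$ converges to an element $\spec(g)\in T_{J,>1}$, which is conjugate to $\gs$. The sequence $\mu(n)$ tends to $0$ exponentially.
\end{prop}

\begin{proof}
{\it (a) We claim that $\sum_n\varepsilon_n<\infty$.}

By \eqref{eq:R} and \eqref{eq:control}, $\rho(\tau_{n+1})=\rho(\tau_n)+\varepsilon_n$. So $\rho(\tau_n)$ is nondecreasing, and it suffices to bound it from above.

Put $b_n^-=y^{(n)}t_n^{1/2}$ and $b_n^+=t_n^{1/2}x^{(n)}$. Then $g_n=b_n^-b_n^+$ and $g_{n+1}=b_n^+b_n^-$. By induction on $N$,
\[
g^N=b_0^-b_1^-\cdots b_{N-1}^-\,b_{N-1}^+\cdots b_1^+b_0^+.
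\]
Consider the irreducible module of highest weight $2\rho$. The diagonal matrix coefficient of $g^N$ at the highest weight vector is $\exp\big(\sum_{n<N}2\rho(\tau_n)\big)$. It is also $O(\|g\|^N)$, where $\|g\|$ is an operator norm on this module. Hence the averages $\frac1N\sum_{n<N}\rho(\tau_n)$ are bounded above. A nondecreasing sequence with bounded averages is bounded. This proves (a).

By (a) and \eqref{eq:control}, $\tau_n$ converges to some $\tau_\infty$, and
\begin{equation}\label{eq:xi}
\xi_n+A(\tau_0+\dots+\tau_{n-1})\quad\text{converges as }n\to\infty.
\end{equation}
Therefore, for every $e\in E$,
\begin{equation}\label{eq:z}
\log\mu_e(n)=-\sigma_{i(e)}(n)+O(1),\qquad \log z_e(n)=-\sigma_{i(e)}(n)+O(1).
\end{equation}
Since $z_e(n)\to0$ by (a), we get $\sigma_j(n)\to+\infty$ for all $j\in J$. In particular, $\alpha_j(\tau_\infty)\ge0$.

{\it (b) We claim that $\alpha_j(\tau_\infty)>0$ for all $j\in J$.}

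Suppose that $J_1=\{j\in J\mid\alpha_j(\tau_\infty)=0\}$ is nonempty. Let $\beta$ be the sum of the positive roots of $\Phi_{J_1}$. Then $\beta(\tau_\infty)=0$, so
\[
\beta(\tau_s)=-\sum_{n\ge s}\sum_{e\in E}\beta(\alpha^\vee_{i(e)})\log(1+z_e(n)).
\]
If $i(e)\in J_1$, then $\beta(\alpha_{i(e)}^\vee)=2$, and the contribution of $e$ to the right side is negative. If $i(e)\notin J_1$, then $z_e(n)$ decays exponentially by \eqref{eq:z}. Hence $\beta(\tau_s)$ is bounded above by an exponentially decaying sequence, and $\sum_{s<n}\beta(\tau_s)$ is bounded above. But this sum is a positive combination of the $\sigma_j(n)$ with $j\in J_1$, so it tends to $+\infty$. This contradiction proves (b).

The exponential decay of $\mu(n)$ follows from (b) and \eqref{eq:z}.

By \eqref{eq:xi}, all parameters of $y^{(n)}$ and $x^{(n)}$ with index in $J$ tend to $0$. Every other index occurs in at most one of the two words. Since the simple roots are linearly independent, we can conjugate $g_n$ by an element of $T_{>0}$ that fixes the parameters with index in $J$ and makes all other parameters smaller than $1/n$. These conjugates of $g$ converge to $\exp\tau_\infty$. Now apply \S\ref{sec:cent}(a).
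\end{proof}

\subsection{Spectral coordinates}
Let $R_0(\xi,\tau)=(\xi-A\tau,\tau)$. Let $\CE_J\subset\CE$ be the open set where $\alpha_j(\tau)>0$ for all $j\in J$. In coordinates, the $n$-th term of the sequence defining $\Omega(g)$ is
\[
\zeta_n(g)=R_0^{-n}R^n(g)=(\xi_n+nA\tau_n,\ \tau_n).
\]

\begin{prop}\label{prop:wave}
The limit $\Omega=\lim\zeta_n$ exists, and $\Omega:\CE\to\CE_J$ is a real analytic isomorphism.
\end{prop}

\begin{proof}
Each $\zeta_n$ is an analytic automorphism of $\CE$. We have $\zeta_{n+1}=F_n\circ\zeta_n$, where $F_n=R_0^{-n-1}RR_0^n$. By \eqref{eq:R},
\begin{equation}\label{eq:F}
F_n(\xi,\tau)=(\xi,\tau)+\big(\phi(\tilde\mu)+(n+1)A\psi(\tilde\mu),\ \psi(\tilde\mu)\big),
\end{equation}
where $\tilde\mu_e=\mu_e(\xi)\exp(-n\alpha_{i(e)}(\tau))$. At the point $\zeta_n(g)$ we have $\tilde\mu=\mu(n)$. So Proposition~\ref{prop:conv} shows that $\zeta_n(g)$ converges to a point of $\CE_J$.

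Fix $\zeta^*\in\CE_J$. Let $D_\eta$ denote the open ball of radius $\eta$ about $\zeta^*$ in the complexification of $\CE$. Choose $\eta$ so that the real parts of the $\alpha_j(\tau)$, $j\in J$, have a positive lower bound on $D_{3\eta}$. Then $\tilde\mu\to0$ exponentially, uniformly on $D_{3\eta}$. By \eqref{eq:F}, $F_n$ is holomorphic on $D_{3\eta}$ for large $n$, and
\[
\delta_N=\sum_{n\ge N}\ \sup_{D_{3\eta}}\|F_n-\mathrm{id}\|\longrightarrow0\qquad(N\to\infty).
\]

Take any $N$ with $\delta_N\le\eta/2$. The compositions $F_n\circ\dots\circ F_N$ are defined on $D_{2\eta}$. They converge uniformly to a holomorphic map $\Omega_N$ that preserves real points and satisfies $\|\Omega_N-\mathrm{id}\|\le\delta_N$. Cauchy's estimate gives $\|d\Omega_N-\mathrm{id}\|\le1/2$ on $\overline{D_\eta}$. Hence $\Omega_N$ is injective on $D_\eta$, with invertible differential. Moreover,
\[
\Omega(g)=\Omega_N(\zeta_N(g))\qquad\text{whenever }\zeta_N(g)\in D_\eta.
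\]

The map $\zeta\mapsto\zeta^*+\zeta-\Omega_N(\zeta)$ is a contraction of the real points of $\overline{D_{\eta/2}}$. Its fixed point $\zeta$ satisfies $\Omega_N(\zeta)=\zeta^*$. Since $\zeta_N$ is bijective, $\zeta^*$ lies in the image of $\Omega$.

Suppose that $\Omega(g)=\Omega(g')=\zeta^*$. For large $N$, both $\zeta_N(g)$ and $\zeta_N(g')$ lie in $D_\eta$. They are therefore equal, and $g=g'$. Finally, $\Omega=\Omega_N\circ\zeta_N$ near $g$, so $\Omega$ is a local analytic isomorphism at $g$.
\end{proof}

\subsection{Triangular forms}\label{sec:tri}
We first treat the cells for which one support is full.

\begin{lem}\label{lem:tri}
Suppose that $I^+=I$, and let $g\in G_{u,v,>0}$.
\begin{enumerate}
\item We have $g={}^Y(t'x')$, where $Y\in U^-_{\ge0}$, $x'\in U^+_{v,>0}$, $t'\in T_{>0}$, and $\alpha_i(t')\ge1$ for all $i$.
\item The element $\gu$ is regular in $H_g$. The unique Borel subgroup of $H_g$ containing it is opposite to $B^-[g]$.
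\end{enumerate}
\end{lem}

\begin{proof}
Here $J=I^-$. Put $d_n=(t_0\cdots t_{n-1})^{1/2}$ and $Y_n=\prod_{s=0}^{n-1}{}^{d_s}y^{(s)}$, with $s$ increasing from left to right. Then $b_0^-\cdots b_{n-1}^-=Y_nd_n$, so
\[
Y_n^{-1}gY_n={}^{d_n}y^{(n)}\cdot t_n\cdot{}^{d_n}x^{(n)}.
\]
By \eqref{eq:xi}, the parameters of ${}^{d_n}x^{(n)}$ converge to positive limits, and the $k$-th parameter of ${}^{d_n}y^{(n)}$ is $O(\exp(-\sigma_{i_k}(n)))$. The latter decays exponentially, because $i_k\in J$. Hence $Y_n$ converges in $U^-_{\ge0}$. Its limit conjugates $g$ to an element $tx\in T_{>0}U^+_{v,>0}$.

Suppose that $\alpha_i(t)<1$ for some $i$. Let $\varphi>0$ be the sum of the parameters of $x$ with index $i$. For $c>0$ we have
\[
x\,y_i(c)=y_i\Big(\frac c{1+\varphi c}\Big)\,\alpha_i^\vee(1+\varphi c)\,x',\qquad x'\in U^+_{v,>0}.
\]
Indeed, Lemma~\ref{lem:exchange} gives a factorization of this shape. Its first two factors are found by applying the homomorphism $P^+_{\{i\}}\to L_{\{i\}}$ and using \eqref{eq:rankone}. Choose $c>0$ with $1+\varphi c=\alpha_i(t)^{-1}$. Then
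\[
y_i(c)^{-1}\,(tx)\,y_i(c)=s_i(t)\,x'.
\]
This step increases $\rho(\log t)$ and keeps $t$ in its $W$-orbit. After finitely many steps we obtain (1).

Since $Y\in B^-$, it suffices to prove (2) for $g=t'x'$. Let $K=\{i\mid\alpha_i(t')=1\}$, and let $n$ be the image of $x'$ in $L_K$. All simple root coordinates of $n$ in $L_K$ are positive, so $n$ is regular in $L_K$. By \S\ref{sec:cent}(c), $g$ is conjugate to $t'n$ under $U_{P_K^+}$. Thus $P_g=P_K^+$. The isomorphism $H_g\cong P_K^+/U_{P_K^+}\cong L_K$ takes $\gu$ to $n\in U^+$, and takes $B^-[g]$ to $B^-\cap L_K$. This proves (2).
\end{proof}

We now pass to an arbitrary cell. For $t\in T_{J,>1}$, put
\[
H=Z_G(t),\qquad H^\pm=H\cap L_{I^\pm},\qquad V^\pm=U^\pm\cap H^\pm.
\]
If a sum of positive roots is supported on $I^\pm$, then so is every summand. Hence $H^\pm$ is the standard Levi subgroup of $H$ with simple roots $\Delta_t^\pm$.

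\begin{prop}\label{prop:normal}
Let $g\in G_{u,v,>0}$ and $t=\spec(g)$. The groups $V^+$ and $V^-$ commute. There are $m\in G$ and elements $n^\pm\in V^\pm$, regular in $H^\pm$, such that
\[
g={}^m(t\,n^-n^+),\qquad B^\pm[g]={}^m(B^\pm\cap H).
\]
\end{prop}

\begin{proof}
Let $N^\pm$ be generated by the root subgroups in $U^\pm$ of the roots in $\Phi_{I^\pm}\setminus\Phi_J$. A combination, with positive coefficients, of a root of $N^+$ and a root of $N^-$ has a positive coefficient on $I^+\setminus J$ and a negative one on $I^-\setminus J$. It is therefore neither a root nor zero. So $N^+$ and $N^-$ commute. Since $\Phi_t\cap\Phi_J=\emptyset$, we have $V^\pm=N^\pm\cap H$, which gives the first assertion.

The connected group $M=L_J\ltimes(N^-\times N^+)$ contains $G_{u,v,>0}$ and is contained in $P^-_{I^+}\cap P^+_{I^-}$. Let $\pi^\pm:M\to L_{I^\pm}$ be the projection with kernel $N^\mp$. It is the restriction of the Levi projection of $P^\mp_{I^\pm}$. Let $\pi^0:M\to L_J$ be the projection with kernel $N^-\times N^+$. On a product of Chevalley generators and torus elements, these maps delete the generators with index outside $I^\pm$, respectively $J$.

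{\it (a) We claim that $g={}^m(tn^-n^+)$ for some $m\in M$ and $n^\pm\in V^\pm$.}

By \S\ref{sec:monoid}(c), $\pi^0(g)$ lies in a cell of $L_J$ with both supports equal to $J$. The map $\pi^0$ commutes with $R$, so $\spec(\pi^0(g))=t$. By Proposition~\ref{prop:conv} for $L_J$, the element $\pi^0(\gs)$ is conjugate to $t$ in $L_J$.

The semisimple element $\gs$ is conjugate in $M$ to an element of $T$. Applying $\pi^0$, we see that this element is conjugate to $t$ in $L_J$. So $\gs={}^mt$ with $m\in M$. Since $t$ is regular in $L_J$, we have $Z_M(t)=T\ltimes(V^-\times V^+)$. Its unipotent elements form $V^-\times V^+$. This proves (a).

{\it (b) We claim that $n^+$ is regular in $H^+$, and that $({}^{m^{-1}}B^-)[t]={}^{k^+}(B^-\cap H)$ for some $k^+\in V^+$.}

Write $L=L_{I^+}$ and $U'=U_{P^-_{I^+}}$. The element $\pi^+(g)={}^{\pi^+(m)}(tn^+)$ lies in a cell of $L$ with supports $J$ and $I^+$. So Lemma~\ref{lem:tri} applies to it, in the group $L$. It shows first that $n^+$ is regular in $H^+$.

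Put $B_L={}^{\pi^+(m)^{-1}}(B^-\cap L)$. The lemma also shows that the Borel subgroup $B_L[t]$ of $H^+$, formed in $L$, is opposite to $B^+\cap H^+$. Hence $B_L[t]={}^{k^+}(B^-\cap H^+)$ for some $k^+\in V^+$.

We have ${}^{m^{-1}}B^-=B_LU'$. Therefore $({}^{m^{-1}}B^-)[t]$ contains
\[
B_L[t]\,(U'\cap H)={}^{k^+}(B^-\cap H).
\]
Both are Borel subgroups of $H$, so they are equal. This proves (b).

The same argument applies on the other side, with Lemma~\ref{lem:tri} used for $\omega(\pi^-(g))$. It shows that $n^-$ is regular in $H^-$, and that $({}^{m^{-1}}B^+)[t]={}^{k^-}(B^+\cap H)$ for some $k^-\in V^-$.

The elements $k^+$ and $k^-$ commute, and $k^\pm\in B^\pm\cap H$. We replace $m$ by $mk^-k^+$, and $n^\pm$ by $(k^\pm)^{-1}n^\pm k^\pm$. The proposition follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode
\begin{itemize}[leftmargin=*]
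\item Part (1) is contained in Propositions~\ref{prop:conv} and~\ref{prop:wave}.

\item We prove Part (2). Take $n^\pm$ as in Proposition~\ref{prop:normal}. Their coordinates at the roots $\pm\beta$, $\beta\in\Delta_t^\pm$, are nonzero. The set $\Delta_t^+\sqcup\Delta_t^-$ is linearly independent. So, after conjugating by $T$, we may assume that these coordinates agree with those of $\exp\sum_{\beta\in\Delta_t^\pm}e_{\pm\beta}$. By \S\ref{sec:cent}(b), $n^\pm$ is conjugate to this exponential under $V^\pm$. The groups $V^+$ and $V^-$ commute with each other and with $t$. Hence $g$ is conjugate to \eqref{eq:class}.

\item The decomposition in Part (3) follows from Part (2). All the elements $t$ that occur are conjugate to the semisimple part of an element of $C$, so they lie in one $W$-orbit. By Part (1), each $\spec^{-1}(t)$ is closed in the cell and is isomorphic to $U^-_{u,>0}\times U^+_{v,>0}$.

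\item We prove Part (4). Let $I_0\subset I$ be the type of $P_g$, and put $P=P^+_{I_0}$ and $L=L_{I_0}$. Let $F$ be the set of $B\in\CB_{\ge0}$ contained in $P_g$.

{\it (a) The set $F$ is nonempty.}

Write $g$ as a limit of elements $g'\in G_{w_0,w_0,>0}$. By Lemma~\ref{lem:tri}(1), each $g'$ lies in some $B\in\CB_{\ge0}$ such that all eigenvalues of $\Ad(g')$ on $\Lie B$ are real and $\ge1$. Since $\CB_{\ge0}$ is compact, the same is true for $g$. Such a Borel subgroup is contained in $P_g$.

{\it (b) There is $\gamma\in G(\R)$ with $P_g={}^\gamma P$, $\pr_{P_g}(B^\pm)={}^\gamma((B^\pm\cap L)U_P)$, and}
\[
F=\{{}^\gamma(B'U_P)\mid B'\text{ is a totally nonnegative Borel subgroup of }L\}.
\]

Fix a reduced word for each element of $W^{I_0}$ and each element of $W_{I_0}$. For $ww_1$, with $w\in W^{I_0}$ and $w_1\in W_{I_0}$, use the concatenation $\mathbf w\mathbf w_1$.

Let $B\in F$. An initial segment of a positive subexpression is positive. So \S\ref{sec:flag}(a) gives $B={}^{\gamma\gamma_1}B^+$, where $\gamma\in G^{>0}_{r,\mathbf w}$ for some $r\le w\in W^{I_0}$, and $\gamma_1\in L$ is the product of the factors along $\mathbf w_1$. In particular, $P_g={}^\gamma P$.

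Since $\gamma\in B^+\dot wB^+$ and $w$ sends the positive roots of $L$ to positive roots, we have $\pr_{P_g}(B^+)={}^\gamma B^+$. By \S\ref{sec:flag}(a), this identity determines $r$, $w$ and $\gamma$. They are therefore independent of $B\in F$.

Since $\gamma\in U^-\dot r$, we have $\pr_{P_g}(B^-)={}^\gamma\pr_P({}^{\dot r^{-1}}B^-)$. The roots of $L$ that occur in $\pr_P({}^{\dot r^{-1}}B^-)$ are those $\alpha$ with $r\alpha<0$. By Proposition~\ref{prop:normal}, $B^+[g]$ and $B^-[g]$ are opposite. So these are exactly the negative roots of $L$. This proves the formula for $\pr_{P_g}(B^-)$, and shows that $r\in W^{I_0}$.

For $r_1\in W_{I_0}$ and $i\in I_0$, we now have $rr_1<rr_1s_i$ if and only if $r_1<r_1s_i$. Hence a subexpression of $\mathbf w_1$ is positive if and only if its concatenation with the positive subexpression of $r$ in $\mathbf w$ is positive. Applying \S\ref{sec:flag}(a) to $G$ and to $L$, we obtain both inclusions in the description of $F$. This proves (b).

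Transport the pinning of $L$ to $H_g$ through
\[
L\cong P/U_P\xrightarrow{\ \gamma\ }P_g/U_g\cong H_g.
\]
By (b), this pinning has Borel subgroups $B^\pm[g]$ and satisfies (i). The element $\gs$ corresponds to a central element of $L$ that is conjugate in $G$ to an element of $T_{>0}$. This element lies in $T_{>0}$, because $T_{>0}$ is $W$-stable.

By Proposition~\ref{prop:normal}, $\gu=\nu^-\nu^+=\nu^+\nu^-$, where $\nu^\pm={}^mn^\pm$ is a unipotent element of $B^\pm[g]$. The element $g$ preserves $\CB_{\ge0}$ and normalizes $P_g$, so it maps $F$ into itself. It acts on the flag variety of $H_g$ through $\gu$. Therefore
\[
{}^{\nu^-}B^+[g]={}^{\gu}B^+[g]\qquad\text{and}\qquad{}^{\nu^+}B^-[g]={}^{\gu}B^-[g]
\]
are totally nonnegative Borel subgroups of $H_g$. By \S\ref{sec:flag}(b) for $H_g$, both $\nu^-$ and $\nu^+$ are totally nonnegative. This proves (ii).

\item We prove Part (5). The definition of $R$ gives $R(g^\top)=R(g)^\top$. So $\Omega(g)=(y,t,x)$ implies $\Omega(g^\top)=(x^\top,t,y^\top)$. Passing to fixed points in Part (1), we obtain an analytic isomorphism
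\begin{equation}\label{eq:sym}
\CS_u\xrightarrow{\ \sim\ }U^-_{u,>0}\times T_{\supp(u),>1}
\end{equation}
with second component $\spec$. Hence the sets $\CI_{u,t}$ partition $\CI_\lambda$, and $\CI_{u,t}\cong\R^{\ell(u)}$.

Choose a faithful real representation of $G$ with an inner product for which $\top$ is the adjoint. The self-adjoint operators with a given spectrum form a compact set. The class of $\lambda$ and the monoid $G_{\ge0}$ are closed. So $\CI_\lambda$ is compact.

Fix a cell $\CI_{u,t}$ and put $K=\supp(u)$. By \S\ref{sec:monoid}(b), $\overline{\CS_u}=\bigsqcup_{u'\le u}\CS_{u'}\subset L_K$. Let $X$ be the set of elements of $\overline{\CS_u}$ that are conjugate to $t$ in $L_K$. The class of $\lambda$ meets $L_K$ in finitely many closed $L_K$-classes. So $X$ is open and closed in $\overline{\CS_u}\cap\CI_\lambda$, and in particular it is compact. By Part (1) for $L_K$, it is the union of the cells $\CI_{u',t'}$ with $u'\le u$ and $t'\in W_Kt$. Also $X\cap\CS_u=\CI_{u,t}$.

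{\it (c) The space $X$ is a topological manifold with boundary, and its interior is $\CI_{u,t}$.}

Let $g_0\in\CI_{u',t'}\subset X$. Put
\[
Z=\bigsqcup_{u'\le w\le u}\CB_{u',w,>0},\qquad z_0={}^{\dot u'}B^+\in Z.
\]
By \S\ref{sec:flag}(d), $Z$ is open in a closed ball. It is thus a manifold with boundary, and its interior is $\CB_{u',u,>0}$.

Identify $U^-_{w,>0}$ with $\CB_{e,w,>0}$. By \S\ref{sec:flag}(c), the map $c_{u'}^{-1}$, together with the identity map of $T_{>0}$, gives a homeomorphism
\[
\kappa:\CS_{u'}\times Z\longrightarrow\bigsqcup_{u'\le w\le u}\CS_w.
\]
Its target is an open neighborhood of $g_0$ in $\overline{\CS_u}$. We have $\kappa(g,z_0)=g$, and $\kappa$ maps $\CS_{u'}\times\CB_{u',u,>0}$ onto $\CS_u$. Near $(g_0,z_0)$, it is the restriction of a real analytic map from $\CS_{u'}\times\mathring\CB^{u'}(\R)$ to $G(\R)$.

The element $g_0$ is regular semisimple. So there is a real analytic map $\chi$, defined near $g_0$ in $G(\R)$, that sends an element to its unique conjugate in $T$ close to $t'$. Near $g_0$, the set $X$ is cut out in $\overline{\CS_u}$ by the equation $\chi=t'$. On $\CS_{u'}$ we have $\chi=\spec$ near $g_0$, by continuity.

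Use the coordinates $(y,s)$ of \eqref{eq:sym} on $\CS_{u'}$. Then $\chi(\kappa(y,s,z_0))=s$. By the implicit function theorem, the equation $\chi(\kappa(y,s,z))=t'$ locally defines $s$ as a continuous function of $(y,z)$. Hence a neighborhood of $g_0$ in $X$ is homeomorphic to an open subset of $U^-_{u',>0}\times Z$. Under this homeomorphism, the points of $\CI_{u,t}$ are exactly those with $z\in\CB_{u',u,>0}$. This proves (c).

By (c) and \S\ref{sec:flag}(e), $X$ is a closed ball with interior $\CI_{u,t}$. In particular, $X=\overline{\CI_{u,t}}$. This gives the closure relations and the regularity of the cell decomposition. For $u=w_0$ and $t=\lambda$ we have $X=\CI_\lambda$.\qedhere
\end{itemize}
\end{proof}

\end{document}
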